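\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\NN{\mathcal{N}}
\newcommand\Sep{\mathfrak{S}}

\begin{document}

\title[Local derivations from group algebras]{Local derivations from group algebras into Banach bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We say that a Banach algebra $A$ has weak local units if the closures of the spaces $(1-a)A^*$, $a\in A$, have zero intersection. Let $G$ be a locally compact group. We show that every approximately local derivation from $L^1(G)$ into a Banach bimodule, continuous or not, is the sum of a derivation and a multiplier with values in the bidual, and that all such maps are derivations if and only if $L^1(G)$ has weak local units. This holds if $G$ has an open subgroup of polynomial growth, and for the $ax+b$ group. If the identity component of $G$ is not amenable, then there is a continuous local derivation from $L^1(G)$ into a Banach bimodule that is not a derivation. Approximately local derivations into $L^1(G)$, $M(G)$, or $C^*(G)$ are derivations for every $G$.
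\end{abstract}

\maketitle

\section{Introduction}

Our point of departure is the theorem of Alaminos, Bre\v sar, Extremera, Godoy, and Villena \cite{ABEGV} that every continuous local derivation from $L^1(G)$ into itself is a derivation whenever the locally compact group $G$ is unimodular. Let $A$ be a Banach algebra and $X$ a Banach $A$-bimodule. A linear map $D\colon A\to X$ is a \emph{local derivation} if, for each $a\in A$, the value $D(a)$ lies in the space
\[
\{\delta(a) : \delta\colon A\to X \text{ is a derivation}\}.
\]
It is an \emph{approximately local derivation} if $D(a)$ always lies in the norm closure of this space. We assume continuity neither of $D$ nor of the derivations $\delta$. The first notion is due to Kadison \cite{K} and Larson and Sourour \cite{LS}; for the second, see Samei \cite{Sam1}.

The model result in this area is Johnson's theorem \cite{J}: every local derivation from a $C^*$-algebra into a Banach bimodule is a derivation. Samei \cite{Sam1,Sam2} obtained the same conclusion for continuous approximately local derivations from $L^1(G)$, provided that $G$ has an open subgroup of polynomial growth. This leads to the question whether Johnson's theorem holds for $L^1(G)$ with no restriction on the group, on the module, or on the continuity of the map. We will see that continuity is never the obstacle, but that the answer is nevertheless negative. The relevant property is the following one. Here $A^*$ is a left $A$-module through $(a\phi)(c)=\phi(ca)$, and bars denote norm closures.

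\begin{definition}
A Banach algebra $A$ is said to have \emph{weak local units} if
\[
\bigcap_{a\in A}\overline{(1-a)A^*}=\{0\}.
\]
\end{definition}

Equivalently, the elements $m\in A^{**}$ that satisfy $ma=m$ for some $a\in A$ span a weak$^*$ dense subspace of $A^{**}$.

Section \ref{s2} contains examples of group algebras with and without weak local units. In Section \ref{s3} we prove that approximately local multipliers from $L^1(G)$ into Banach modules are multipliers, for every $G$ and without any continuity assumption.

The main results are in Section \ref{s4}. We first show that, for every locally compact group $G$, an approximately local derivation $D\colon L^1(G)\to X$ has the form
\[
D(a)=\delta(a)+a\xi,
\]
where $\delta$ is a derivation into $X^{**}$ and $\xi\in X^{**}$ (Theorem \ref{structure}). We then determine when the second term can be omitted.
\begin{enumerate}
\item[(a)] It can be omitted for all $X$ and $D$ if and only if $L^1(G)$ has weak local units (Theorem \ref{criterion}). This removes continuity from Samei's theorem, and also covers the $ax+b$ group (Corollary \ref{positive}).
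\item[(b)] If the identity component of $G$ is not amenable, for instance if $G=SL_2(\R)$, then there is a continuous local derivation from $L^1(G)$ into a Banach bimodule that is not a derivation. The same happens for a unimodular solvable Lie group of dimension four (Corollary \ref{negative}).
\item[(c)] For every $G$, each approximately local derivation into $L^1(G)$, $M(G)$, $C^*(G)$, or $C^*_r(G)$ is a derivation (Theorem \ref{cstar}). In particular, both hypotheses of the theorem of \cite{ABEGV} can be dropped.
\end{enumerate}
A closer comparison with earlier work, and the questions that we leave open, can be found at the end of Section \ref{s4}.

\section{Algebras with weak local units}\label{s2}

All spaces are complex. After an equivalent renorming, we may assume that $\|ax\|\le\|a\|\|x\|$ in every Banach left module. Throughout, $G$ is a locally compact group and $L^1(G)$ is regarded as an ideal of the measure algebra $M(G)$. Convolution is denoted by juxtaposition, and elements of $G$ are identified with their point masses.

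For a Banach left module $X$ over a Banach algebra $A$, we write
\[
\NN(X)=\bigcap_{a\in A}\overline{(1-a)X}.
\]

\begin{proposition}\label{modules}
If $A$ has weak local units, then $A\,\NN(X)=\{0\}$ for every Banach left $A$-module $X$.
\end{proposition}

\begin{proof}
Let $\eta\in X^*$ and set $\phi_x(c)=\eta(cx)$. Then $x\mapsto\phi_x$ is a continuous module map from $X$ to $A^*$, so it sends $\NN(X)$ into $\NN(A^*)=\{0\}$.
\end{proof}

Our positive examples rest on one observation. If $\phi\in\NN(A^*)$, $a\in A$, and $(c_j)$ is a bounded sequence in $A$, then
\begin{equation}\label{test}
c_j-c_ja\to0\ \implies\ \phi(c_j)\to0.
\end{equation}
Indeed, this is clear for $\phi\in(1-a)A^*$ and it passes to norm limits. In particular, $\phi(c)=0$ whenever $ca=c$ for some $a\in A$.

The first example is a standard application of Dixmier's functional calculus \cite{Dix}; compare \cite{Sam2,SSF}. It includes all totally disconnected groups, since these have compact open subgroups.

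\begin{proposition}\label{pg}
If $G$ has an open subgroup of polynomial growth, then $L^1(G)$ has weak local units.
\end{proposition}

\begin{proof}
There are a compact symmetric neighborhood $V$ of the identity and a positive integer $d$ such that $|V^n|=O(n^d)$. Let $h=h^*$ be a continuous function supported in $V$, and put $u_t=e^{ith}-1\in L^1(G)$ for $t\in\R$. Let $\lambda$ be the left regular representation. Since $\lambda(h)$ is self-adjoint and $|(e^{its}-1)/s|\le|t|$ for real $s$, we have $\|u_t\|_2\le|t|\|h\|_2$. Integrating separately over $V^n$ and its complement, we get
\[
\|u_t\|_1\le |V^n|^{1/2}|t|\|h\|_2+\sum_{k>n}\frac{(|t|\|h\|_1)^k}{k!}.
\]
The last sum is at most $1$ if $n>6|t|\|h\|_1$. Hence $\|u_t\|_1=O((1+|t|)^{d+1})$.

For $f\in C_c^\infty(\R)$ with $f(0)=0$ we can therefore define
\[
f(h)=\frac1{2\pi}\int_\R\hat f(t)u_t\,dt\in L^1(G).
\]
We have $\lambda(f(h))=f(\lambda(h))$, so $f\mapsto f(h)$ is multiplicative. On functions supported in a fixed interval, this map is continuous for the $C^{d+3}$-norm.

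Let $\phi\in\NN(L^1(G)^*)$ and $b\in L^1(G)$. If $f$ vanishes near $0$, then $fk=f$ for some $k\in C_c^\infty(\R\setminus\{0\})$, and \eqref{test} gives $\phi(bf(h))=0$. A test function equal to $s^{d+4}$ near $[-\|h\|_1,\|h\|_1]$ is a $C^{d+3}$-limit of such functions $f$ with uniformly bounded supports. Thus $\phi(bh^{d+4})=0$. Letting $h$ run through a contractive approximate identity, we obtain $\phi(b)=0$.
\end{proof}

Polynomial growth is not necessary, as the next example shows. Its proof uses the well-known rank one idempotents of this group algebra (see, for example, \cite{KT}).

\begin{proposition}\label{axb}
Let $G$ be the $ax+b$ group, that is, $\R^2$ with the product $(y,t)(y',t')=(y+e^ty',t+t')$. Then $L^1(G)$ has weak local units.
\end{proposition}

\begin{proof}
Let $B=\{(y,0):y\in\R\}$ and $d_t=(0,t)$. We regard $L^1(B)$ as a subalgebra of $M(G)$ and write $\alpha_t(f)=d_tfd_{-t}$ for $f\in L^1(B)$, so that $\widehat{\alpha_t(f)}(s)=\hat f(e^ts)$. If $t\mapsto f_t\in L^1(B)$ is integrable, then $\int f_td_t\,dt$ is the element $f_t(y)\,dy\,dt$ of $L^1(G)$, and its norm is $\int\|f_t\|\,dt$. Fix $\phi\in\NN(L^1(G)^*)$.

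Let $\mathcal D$ be the set of all $f\in L^1(B)$ such that $\hat f$ is smooth with compact support in $(0,\infty)$ or in $(-\infty,0)$. For $f,k\in\mathcal D$, the product $f\alpha_t(k)$ vanishes for large $|t|$, and we set
\[
\theta(f,k)=\int_\R fd_tk\,dt=\int_\R f\alpha_t(k)d_t\,dt\in L^1(G).
\]
Suppose that $\theta(f,k)\ne0$. Then $\hat f$ and $\hat k$ are supported in the same half-line. Choose $l\in\mathcal D$ with $\int\hat k(s)\hat l(s)|s|^{-1}\,ds=1$. Taking Fourier transforms shows that $\int f\alpha_t(kl)\,dt=f$, and hence
\[
\theta(f,k)\theta(l,k)=\iint f\alpha_t(kl)d_{t+t'}k\,dt'\,dt=\theta(f,k).
\]
By \eqref{test}, $\phi(b\theta(f,k))=0$ for all $b\in L^1(G)$ and $f,k\in\mathcal D$. Replacing $\hat f$ by $|s|^{-i\tau}\hat f$ and $\hat k$ by $|s|^{i\tau}\hat k$, we find that
\[
\int_\R e^{i\tau t}\phi(bfd_tk)\,dt=0
\]
for all $\tau\in\R$. The integrand is continuous and has compact support, so $\phi(bfk)=0$. The products $fk$ span a dense subspace of $\{f\in L^1(B):\hat f(0)=0\}$, because $\{0\}$ is a set of synthesis. Using an approximate identity of $L^1(B)$, we conclude that
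\begin{equation}\label{invariant}
\phi(bf)=\hat f(0)\phi(b)\qquad (b\in L^1(G),\ f\in L^1(B)).
\end{equation}

Now let $k$ be an integrable function on the subgroup $\{d_t\}\cong\R$ whose Fourier transform has compact support, and take another such function $l$ with $kl=k$. Let $p\in L^1(B)$ be a probability density, and let $m_j\in L^1(B)$ be the uniform density on $[0,j]$. Then $a=lp$ belongs to $L^1(G)$. For $b\in L^1(G)$, the bounded sequence $c_j=bm_jk$ satisfies
\[
\|c_j-c_ja\|\le\|b\|\int_\R|k(t)|\,\|m_j-m_j\alpha_t(p)\|\,dt\to0.
\]
Hence $\phi(c_j)\to0$. On the other hand, \eqref{invariant} gives
\[
\phi(c_j)=\int_\R k(t)\,\phi\bigl(bd_t\alpha_{-t}(m_j)\bigr)\,dt=\phi(bk).
\]
Thus $\phi(bk)=0$. We can choose $k$ so that $bk$ is as close to $b$ as we wish, and so $\phi=0$.
\end{proof}

We turn to negative examples. Call $\phi\in A^*$ \emph{divisible} if $\phi\in(1-a)A^*$ for every $a\in A$. A nonzero divisible functional rules out weak local units. We will obtain such functionals from holomorphic families of representations, which have been known since \cite{EM} to obstruct Tauberian theorems.

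Let $H$ be a Lie group with finitely many components, acting smoothly on a connected manifold $\Omega$ that carries a smooth positive density $m$. Let $r(g,\omega)$ be the Jacobian of $\omega\mapsto g^{-1}\omega$ with respect to $m$, and let $u\colon H\times\Omega\to\T$ be a continuous cocycle. For $z$ in the strip $0<\operatorname{Re}z<1$, the formula
\[
(\pi_z(g)\xi)(\omega)=u(g,\omega)\,r(g,\omega)^z\,\xi(g^{-1}\omega)
\]
defines a strongly continuous isometric representation of $H$ on $L^{p}(\Omega)$, where $p=1/\operatorname{Re}z$. It integrates to a contractive representation of $M(H)$. We give $E=L^1(\Omega)\cap L^\infty(\Omega)$ the maximum of the two norms. Let $J$ be the set of all $b\in L^1(H)$ such that the ranges of all the operators $\pi_z(b)$ lie in a single finite-dimensional subspace of $E$. Clearly, $J$ is a right ideal.

\begin{lemma}\label{family}
Suppose that
\begin{enumerate}
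\item[(i)] for each $\omega\in\Omega$, the function $g\mapsto\log r(g,\omega)$ has no critical points;
\item[(ii)] $J$ is dense in $L^1(H)$.
\end{enumerate}
Then $L^1(H)$ admits a nonzero divisible functional.
\end{lemma}

\begin{proof}
For $b\in L^1(H)$ and $\xi,\eta\in E$, consider
\[
\langle\pi_z(b)\xi,\eta\rangle=\int_\Omega\int_H b(g)u(g,\omega)r(g,\omega)^z\xi(g^{-1}\omega)\eta(\omega)\,dg\,dm(\omega).
\]
By H\"older's inequality, the integral converges absolutely and is bounded by $\|b\|\|\xi\|_E\|\eta\|_E$. By dominated convergence, it is holomorphic in the strip. By (i), for each $\omega$ the function $\log r(\cdot,\omega)$ maps absolutely continuous measures on $H$ to absolutely continuous measures on $\R$. The Riemann--Lebesgue lemma and dominated convergence therefore give
\begin{equation}\label{RL}
\lim_{t\to\infty}\langle\pi_{1/2+it}(b)\xi,\eta\rangle=0.
\end{equation}

Fix $0\ne\xi\in E$ and set $\phi(c)=\langle\pi_{1/2}(c)\xi,\overline\xi\rangle$. Evaluating $\phi$ on an approximate identity shows that $\phi\neq0$. Let $a\in L^1(H)$, and choose $a_1\in J$ with $\|a-a_1\|<1$. Then $w=1-(a-a_1)$ is invertible, $b=a_1w^{-1}$ lies in $J$, and
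\[
1-a=(1-b)w.
\]
Let $V$ be a finite-dimensional subspace of $E$ containing $\xi$ and the ranges of all $\pi_z(b)$. Every linear functional on $V$ is given by an element of $E$. Hence $\pi_z(b)|_V$ depends holomorphically on $z$, and $\det(1-\pi_z(b)|_V)$ is not identically zero by \eqref{RL}. Choose a circle $\Gamma$ in the strip, centered at $1/2$, on which this determinant does not vanish. The vectors $v_z=(1-\pi_z(b)|_V)^{-1}\xi$, $z\in\Gamma$, are bounded in $E$. So there is a constant $C$ such that, for all $z\in\Gamma$ and $c\in L^1(H)$,
\[
|\langle\pi_z(c)\xi,\overline\xi\rangle|=|\langle\pi_z(c-cb)v_z,\overline\xi\rangle|\le C\|c(1-b)\|\le C\|w^{-1}\|\|c(1-a)\|.
\]
By the maximum principle, $|\phi(c)|$ has the same bound. The Hahn--Banach theorem now yields $\psi\in L^1(H)^*$ with $\psi(c(1-a))=\phi(c)$ for all $c$. This means that $\phi=(1-a)\psi$.
\end{proof}

\begin{proposition}\label{nonamenable}
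If the identity component $G_0$ of $G$ is not amenable, then $L^1(G)$ admits a nonzero divisible functional.
\end{proposition}

\begin{proof}
The quotient of $G_0$ by its largest compact normal subgroup is a Lie group \cite{MZ}. Dividing further by the solvable radical and then by the center, we obtain a connected semisimple Lie group $S$ with trivial center. The kernel of $G_0\to S$ is amenable and characteristic in $G_0$. Hence $S$ is not compact, and conjugation defines a continuous homomorphism $G\to\operatorname{Aut}(S)$. Its restriction to $G_0$ is an open map onto the identity component $S$ of $\operatorname{Aut}(S)$. Its image $H$ is thus an open subgroup of $\operatorname{Aut}(S)$ and a quotient group of $G$. Composition with the surjective homomorphism $L^1(G)\to L^1(H)$ preserves nonzero divisible functionals, so it is enough to apply Lemma \ref{family} to $H$.

We use standard facts on semisimple groups \cite[Chapters VI and VII]{Kn}. The group $H$ has finitely many components and acts on the compact manifold $\Omega$ of minimal parabolic subgroups of $S$. A maximal compact subgroup $K$ of $S$ acts transitively on $\Omega$. Let $m$ be the $K$-invariant probability density, and let $u=1$.

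Take $g\in H$ and $\omega\in\Omega$. The stabilizer of $g^{-1}\omega$ in $S$ is a minimal parabolic subgroup. Let $\mathfrak a$ be the Lie algebra of the split abelian factor in its Langlands decomposition, and let $\rho$ be the half sum of the positive restricted roots, counted with multiplicities. For $Y\in\mathfrak a$, the chain rule gives
\[
r(g\exp tY,\omega)=r(g,\omega)\,r(\exp tY,g^{-1}\omega)=r(g,\omega)e^{2t\rho(Y)}.
\]
Since $S$ is not compact, $\rho\ne0$. This proves (i).

Let $f$ be a trigonometric polynomial on $K$, regarded as an element of $M(H)$. If we lift functions from $\Omega$ to $K$, then $\pi_z(f)$ becomes left convolution by $f$. Its range therefore lies in a finite-dimensional space of continuous functions that does not depend on $z$. Hence $fb\in J$ for every $b\in L^1(H)$, and (ii) follows from the Peter--Weyl theorem.
\end{proof}

Amenability does not suffice for weak local units. The following group is familiar as a solvable Lie group with a nonsymmetric group algebra (see \cite{LP}).

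\begin{proposition}\label{solvable}
Let $N$ be the Heisenberg group, that is, $\R^3$ with the product
\[
(x,y,c)(x',y',c')=(x+x',y+y',c+c'-xy'),
\]
and let $G=N\rtimes\R$, where $t\in\R$ acts by $(x,y,c)\mapsto(e^tx,e^{-t}y,c)$. Then the group $G$ is solvable and unimodular, and $L^1(G)$ admits a nonzero divisible functional.
\end{proposition}

\begin{proof}
The first assertion is clear. Let $G$ act on $\Omega=\R$ by $(x,y,c,t)s=x+e^ts$, and set
\[
(\pi_z(x,y,c,t)\xi)(s)=e^{i(c+ys)}e^{-zt}\xi\bigl(e^{-t}(s-x)\bigr).
\]
These representations are of the above form with $\log r=-t$, so (i) of Lemma \ref{family} holds. If $f$ is a Schwartz function on $N$, then $\pi_z(f)$ is, for every $z$, the integral operator with kernel
\[
k_f(s,s')=\iint f(s-s',y,c)e^{i(c+ys)}\,dy\,dc.
\]
The map $f\mapsto k_f$ is a continuous linear surjection between the Schwartz spaces $\mathcal S(\R^3)$ and $\mathcal S(\R^2)$, and hence it is open. The functions $f$ for which $k_f$ lies in the algebraic tensor product $\mathcal S(\R)\otimes\mathcal S(\R)$ are therefore dense in $\mathcal S(\R^3)$, and so in $L^1(N)$. For these $f$ and all $b\in L^1(G)$ we have $fb\in J$. This gives (ii).
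\end{proof}

\section{Multipliers}\label{s3}

We need some facts on automatic continuity (see \cite[Section 1]{Sin} or \cite[Section 5.2]{Dales}). The \emph{separating space} of a linear map $S\colon E\to F$ between Banach spaces is the closed subspace
\[
\Sep(S)=\{y\in F: S(x_n)\to y\text{ for some sequence }x_n\to0\}.
\]
If $R$ is a bounded operator from $F$ into a Banach space, then $RS$ is continuous if and only if $R\Sep(S)=\{0\}$. The \emph{stability lemma} states that if $P_n$ and $R_n$ are bounded operators on $E$ and $F$, respectively, with $SP_n=R_nS$, then the sequence of spaces $\overline{R_1\cdots R_n\Sep(S)}$ is eventually constant.

We also use Cohen's factorization theorem \cite[Section 2.9]{Dales}. It implies that each element of $L^1(G)$ is a product of two elements, and that each null sequence in $L^1(G)$ can be written as $(b_nc)$ and as $(c'b_n')$ with $b_n,b_n'\to0$.

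A continuous homomorphism $\chi\colon G\to\T$ defines a character of $M(G)$ by $\chi(\mu)=\int\chi\,d\mu$. Our first lemma exploits the fact that $M(G)$ is spanned by probability measures. The use of their Ces\`aro means in the ideal theory of group algebras goes back at least to Willis \cite{W1}.

\begin{lemma}\label{finite}
Let $X$ be a unital Banach left $M(G)$-module, and let $S\colon M(G)\to X$ be a linear map with $S(\mu)\in\overline{\mu X}$ for every $\mu\in M(G)$. Let $\chi_1,\dots,\chi_n\colon G\to\T$ be distinct continuous homomorphisms, and let $I$ be the intersection of their kernels in $M(G)$. If $I\Sep(S)=\{0\}$, then $S$ is continuous.
\end{lemma}

\begin{proof}
The closed subspace $Y=\{y\in X:Iy=\{0\}\}$ contains $\Sep(S)$, so $S$ is continuous modulo $Y$. Hence there is a constant $C$ such that, whenever $\|\mu\|\le2$, we can write $S(\mu)=y+x$ with $y\in Y$ and $\|x\|\le C$. Choose $r_j\in M(G)$ with $\chi_j(r_j)=1$ and $\chi_l(r_j)=0$ for $l\ne j$. For $y\in Y$ and $\mu\in M(G)$ we then have
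\[
y=\sum_j r_jy,\qquad r_j\mu y=\chi_j(\mu)r_jy.
\]

Fix $j$, and let $\nu\in M(G)$ satisfy $\|\nu\|=\chi_j(\nu)=1$. The means $c_k=\frac1k(1+\nu+\dots+\nu^{k-1})$ satisfy $\|c_k\|=\chi_j(c_k)=1$ and $c_k(1-\nu)\to0$. Since $S(1-\nu)\in\overline{(1-\nu)X}$, it follows that $c_kS(1-\nu)\to0$. Write $S(1-\nu)=y+x$ as above. Then
\[
r_jy=r_jc_ky=r_jc_kS(1-\nu)-r_jc_kx,
\]
and letting $k\to\infty$ gives $\|r_jy\|\le C\|r_j\|$. Consequently,
\[
\|r_jS(\nu)\|\le\|r_jS(1)\|+2C\|r_j\|.
\]
This applies to the pointwise product $\nu$ of $\overline{\chi_j}$ and any probability measure. Every measure of norm at most $1$ is a linear combination of four such $\nu$ with coefficients of modulus at most $1$. So $r_jS$ is continuous, that is, $r_j\Sep(S)=\{0\}$. As this holds for all $j$, we get $\Sep(S)=\{0\}$.
\end{proof}

Next we treat the algebra $A(\T)\cong M(\Z)$ of absolutely convergent Fourier series. We follow the strategy used for $C^*$-algebras in \cite{J}. Finite subsets of $\T$ and the diagonal of $\T^2$ are sets of synthesis \cite[Chapter 7]{Rud}.

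\begin{lemma}\label{circle}
Let $X$ be a unital Banach left $A(\T)$-module, and let $S\colon A(\T)\to X$ be a linear map with $S(f)\in\overline{fX}$ for every $f$. Then $S(f)=fS(1)$ for every $f\in A(\T)$.
\end{lemma}

\begin{proof}
Note that $hf=0$ implies $hS(f)=0$. Let $F$ be the set of all points of $\T$ such that, for every neighborhood $U$ of the point, $S$ is unbounded on the space of functions supported in $U$.

Suppose that $F$ is infinite. Then there are functions $h_n\in A(\T)$ with pairwise disjoint supports such that $h_n=1$ on an open set $U_n$ meeting $F$. Choose $f_n$ supported in $U_n$ with $\|f_n\|\le2^{-n}$ and $\|S(f_n)\|\ge n\|h_n\|$, and put $f=\sum f_n$. From $(1-h_n)f_n=0$ and $h_n(f-f_n)=0$ we get $S(f_n)=h_nS(f)$. So $\|S(f)\|\ge n$ for every $n$, which is absurd. Thus $F$ is finite.

Let $h\in A(\T)$ vanish near $F$, and take $k\in A(\T)$ that vanishes near $F$ and satisfies $hk=h$. A partition of unity shows that $f\mapsto S(kf)$ is continuous. Since $hS(f)=hS(kf)$, we obtain $h\Sep(S)=\{0\}$. By synthesis, this remains true for every $h$ that vanishes on $F$. Lemma \ref{finite}, applied to $G=\Z$, shows that $S$ is continuous.

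The formula $h\otimes f\mapsto hS(f)$ now defines a bounded operator on $A(\T)\widehat\otimes A(\T)=A(\T^2)$. It annihilates $h\otimes f$ whenever $h$ and $f$ have disjoint supports. By a partition of unity, it annihilates every function vanishing near the diagonal. By synthesis, it annihilates $1\otimes f-f\otimes1$.
\end{proof}

For continuous maps, the next theorem follows from the results on zero products in \cite{ABEV}. The difficulty in general is that the elements to which Lemma \ref{circle} applies directly span only a dense subspace. We overcome it by conjugating group elements with variable invertible measures, a device borrowed from the proof of the Cartan--Brauer--Hua theorem.

\begin{theorem}\label{mult}
Let $G$ be a locally compact group and $X$ a Banach left $L^1(G)$-module. If a linear map $T\colon L^1(G)\to X$ satisfies $T(a)\in\overline{aX}$ for every $a\in L^1(G)$, then $T$ is continuous and
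\[
T(ab)=aT(b)
\]
for all $a,b\in L^1(G)$.
\end{theorem}

\begin{proof}
Let $X_e$ be the closed linear span of $L^1(G)X$. An approximate identity shows that $\overline{aX}=\overline{aX_e}\subseteq X_e$, so we may assume that $X=X_e$. Then $X$ is a unital Banach $M(G)$-module, $G$ acts on it strongly continuously by isometries, and $\mu x=\int_G gx\,d\mu(g)$.

Let $u\in M(G)$ be invertible with $\sup_{n\in\Z}\|u^n\|<\infty$. Then $f\mapsto f(u)=\sum_n\hat f(n)u^n$ is a bounded homomorphism from $A(\T)$ to $M(G)$, which makes $X$ an $A(\T)$-module. Applying Lemma \ref{circle} to $f\mapsto T(f(u)b)$, we get
\begin{equation}\label{equiv}
T(f(u)b)=f(u)T(b)\qquad(f\in A(\T),\ b\in L^1(G)).
\end{equation}

Fix $b\in L^1(G)$, and define $S\colon M(G)\to X$ by $S(\mu)=T(\mu b)$. Then $S(\mu)\in\overline{\mu X}$, and $S(f(u)\mu)=f(u)S(\mu)$ by \eqref{equiv}. In particular, $\Sep=\Sep(S)$ is invariant under all $f(g)$ with $g\in G$ and $f\in A(\T)$. Our goal is to show that $\Sep=\{0\}$. Assume the contrary.

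We first claim that the elements of $G$ commute on $\Sep$. If $g\in G$ and $v\in M(G)$ is invertible, then $u=vgv^{-1}$ has bounded powers, and so
\[
S(vg)=vgv^{-1}S(v).
\]
Let $s\in\Sep$, and take $\mu_n\to0$ with $S(\mu_n)\to s$. For any $h\in G$, the measure $v_n=h+\mu_n$ is invertible for large $n$, and
\begin{align*}
S(\mu_ng)&=S(v_ng)-S(hg)\\
&=v_ngv_n^{-1}\bigl(S(h)+S(\mu_n)\bigr)-hgh^{-1}S(h)\longrightarrow hgh^{-1}s.
\end{align*}
The left-hand side does not depend on $h$. Hence $hgh^{-1}s=gs$, and replacing $s$ by $hs$ proves the claim.

The closed algebra $\mathcal C$ of operators on $\Sep$ generated by $G$ is thus commutative and unital. Its character space $\Sigma$ carries the topology of pointwise convergence on $G$. For $\gamma\in\Sigma$, $g\in G$, and $f\in A(\T)$, we have $\gamma(g)\in\T$ and $\gamma(f(g))=f(\gamma(g))$.

We next claim that $\Sigma$ is finite. If not, there are points $\gamma_n\in\Sigma$, $n\ge1$, with pairwise disjoint neighborhoods $W_n$. Fix $n$ for the moment. There are finitely many $g_j\in G$ and open sets $U_j\subseteq\T$ such that
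\[
\gamma_n\in\{\gamma\in\Sigma:\gamma(g_j)\in U_j\text{ for all }j\}\subseteq W_n.
\]
Choose $f_j,k_j\in A(\T)$, supported in $U_j$, with $f_j(\gamma_n(g_j))=1$ and $f_jk_j=f_j$, and set
\[
t_n=\prod_jf_j(g_j),\qquad r_n=1-\prod_jk_j(g_j),
\]
the products being taken in $M(G)$ in any order. Then $S(r_n\mu)=r_nS(\mu)$ for all $\mu$, and $t_nr_n=0$ on $\Sep$ by commutativity. Moreover, $\gamma_n(t_nr_1\cdots r_{n-1})=1$. Therefore $t_n$ annihilates $\overline{r_1\cdots r_n\Sep}$ but not $\overline{r_1\cdots r_{n-1}\Sep}$. Since this holds for every $n$, it contradicts the stability lemma.

Write $\Sigma=\{\chi_1,\dots,\chi_n\}$. By the Shilov idempotent theorem, $\Sep$ is a direct sum of nonzero closed $G$-invariant subspaces $\Sep_1,\dots,\Sep_n$ such that each $g\in G$ has spectrum $\{\chi_j(g)\}$ on $\Sep_j$. By Gelfand's theorem, an invertible isometry whose spectrum is a single point is a scalar operator. So $g$ acts on $\Sep_j$ as the scalar $\chi_j(g)$. Strong continuity implies that $\chi_j$ is continuous on $G$, and each $\mu\in M(G)$ then acts on $\Sep_j$ as $\chi_j(\mu)$. Lemma \ref{finite} now gives $\Sep=\{0\}$, contrary to our assumption.

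We have shown that $a\mapsto T(ab)$ is continuous for each $b$. The factorization of null sequences implies that $T$ is continuous. Finally, by \eqref{equiv},
\[
T(ab)=\int_Ga(g)T(gb)\,dg=\int_Ga(g)\,gT(b)\,dg=aT(b).\qedhere
\]
\end{proof}

The map $g\mapsto g^{-1}$ induces an isometric antiautomorphism of $L^1(G)$. Hence Theorem \ref{mult} also holds for right modules, and so does Proposition \ref{modules} when $A=L^1(G)$.

\section{Derivations}\label{s4}

In this section $A=L^1(G)$. For a Banach $A$-bimodule $Z$, we write
\[
\NN_2(Z)=\bigcap_{a,b\in A}\overline{(1-a)Z+Z(1-b)}.
\]
Our basic result holds for all groups and all bimodules. The reduction to two one-sided problems in its proof is a familiar one; compare \cite{J,Sam1,ABEV}.

\begin{theorem}\label{structure}
Let $G$ be a locally compact group, $X$ a Banach $L^1(G)$-bimodule, and $D\colon L^1(G)\to X$ an approximately local derivation. Then there exist a derivation $\delta\colon L^1(G)\to X^{**}$ and $\xi\in\NN_2(X^{**})$ such that
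\[
D(a)=\delta(a)+a\xi
\]
for all $a\in L^1(G)$. Equivalently,
\begin{equation}\label{defect}
D(a)b+aD(b)-D(ab)=a\xi b
\end{equation}
for all $a,b\in L^1(G)$.
\end{theorem}

\begin{proof}
By the Leibniz rule, $D(ac)\in\overline{aX+Xc}$ for all $a,c\in A$. For fixed $c$, Theorem \ref{mult} therefore applies to the map $a\mapsto D(ac)+\overline{Xc}$ into the left module $X/\overline{Xc}$. It gives
\[
D(abc)-aD(bc)\in\overline{Xc}
\]
for all $a,b,c\in A$. Now fix $a$ and $b$, and apply the right-hand version of Theorem \ref{mult} to $c\mapsto D(abc)-aD(bc)$. We obtain
\[
D(abcd)-aD(bcd)=D(abc)d-aD(bc)d.
\]
Since every element of $A$ is of the form $bc$, it follows that
\[
D(abc)=D(ab)c+aD(bc)-aD(b)c
\]
for all $a,b,c\in A$. In terms of $\Phi(a,b)=D(a)b+aD(b)-D(ab)$, this says that
\[
\Phi(ab,c)=a\Phi(b,c),\qquad\Phi(a,bc)=\Phi(a,b)c.
\]
By the factorization of null sequences, $\Phi$ is separately continuous, and hence bounded. Let $(e_\lambda)$ be a bounded approximate identity of $A$, and let $\xi\in X^{**}$ be a weak$^*$ cluster point of the net $(\Phi(e_\lambda,e_\lambda))$. Since
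\[
a\Phi(e_\lambda,e_\lambda)b=\Phi(ae_\lambda,e_\lambda b)\to\Phi(a,b),
\]
we have \eqref{defect}. This identity means precisely that $\delta(a)=D(a)-a\xi$ defines a derivation.

It remains to show that $\xi\in\NN_2(Z)$, where $Z=X^{**}$. Take $a,b\in A$ and put $c=a+b-ab$. As $c\xi=D(c)-\delta(c)$, there are derivations $\delta_n\colon A\to Z$ with $\delta_n(c)\to c\xi$. We have
\[
\delta_n(c)=(1-a)\delta_n(b)+\delta_n(a)(1-b).
\]
Hence $\xi=c\xi+(1-a)(1-b)\xi$ lies in $\overline{(1-a)Z+Z(1-b)}$.
\end{proof}

If $D$ is a local derivation, then so is $D-\delta$, and this map is continuous. We thus have the following.

\begin{corollary}
If every continuous local derivation from $L^1(G)$ into a Banach bimodule is a derivation, then the same is true without continuity.
\end{corollary}

Let $\varepsilon(a)=\int_Ga(g)\,dg$. We denote by $A^*_\varepsilon$ the Banach $A$-bimodule $A^*$ with its usual left action and the right action $\phi\cdot a=\varepsilon(a)\phi$.

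\begin{theorem}\label{criterion}
For a locally compact group $G$ and $A=L^1(G)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has weak local units;
\item[(ii)] every approximately local derivation from $A$ into a Banach $A$-bimodule is a derivation;
\item[(iii)] every continuous approximately local derivation from $A$ into $A^*_\varepsilon$ is a derivation.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $D\colon A\to X$ be an approximately local derivation. Take $\xi\in Z=X^{**}$ as in Theorem \ref{structure}. For each $b\in A$, the class of $\xi$ in the left module $Y=Z/\overline{Z(1-b)}$ belongs to $\NN(Y)$. By Proposition \ref{modules}, $a\xi\in\overline{Z(1-b)}$ for all $a,b\in A$. The right-hand version of the same proposition gives $a\xi A=\{0\}$. By \eqref{defect}, $D$ is a derivation. This proves (ii), which trivially implies (iii).

Assume that (i) fails, and take $0\ne\phi\in\NN(A^*)$. Define a continuous map $D\colon A\to A_\varepsilon^*$ by $D(a)=a\phi$. Let $a\in A$ and $t=\varepsilon(a)$. If $t=0$, then $D(a)=a\phi-\phi\cdot a$. If $t\ne0$, choose $\psi_n\in A^*$ with $(1-t^{-1}a)\psi_n\to\phi$. Then $y_n=\phi-\psi_n$ satisfies
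\begin{equation}\label{inner}
ay_n-y_n\cdot a=(a-t)\phi+t(1-t^{-1}a)\psi_n\longrightarrow a\phi=D(a).
\end{equation}
So $D$ is an approximately local derivation. However,
\[
D(a)\cdot b+aD(b)-D(ab)=\varepsilon(b)\,a\phi,
\]
which is not identically zero since $A$ has an approximate identity. Thus (iii) fails.
\end{proof}

Propositions \ref{pg} and \ref{axb} now give the following.

\begin{corollary}\label{positive}
Suppose that $G$ has an open subgroup of polynomial growth, or that $G$ is the $ax+b$ group. Then every approximately local derivation from $L^1(G)$ into a Banach $L^1(G)$-bimodule is a derivation.
\end{corollary}

In the opposite direction, we obtain genuine local derivations.

\begin{corollary}\label{negative}
Suppose that the identity component of $G$ is not amenable, or that $G$ is the group of Proposition \ref{solvable}. Then there is a continuous linear map $D\colon L^1(G)\to L^1(G)^*_\varepsilon$ that agrees at each point with an inner derivation, but is not a derivation.
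\end{corollary}

\begin{proof}
By Propositions \ref{nonamenable} and \ref{solvable}, there is a nonzero divisible functional $\phi$. Define $D(a)=a\phi$ as in the proof of Theorem \ref{criterion}. We can now choose $\psi_n=\psi$ with $(1-t^{-1}a)\psi=\phi$, and the limit in \eqref{inner} becomes an equality.
\end{proof}

For a Lie group $G$ with reductive Lie algebra, the identity component either has polynomial growth or is not amenable. In this class, therefore, Johnson's theorem holds for $L^1(G)$ exactly when the identity component is amenable.

We finally return to maps from $L^1(G)$ into itself, where no condition on $G$ is needed. We write $M(C)$ for the multiplier algebra of a $C^*$-algebra $C$. The proof uses states that maximize self-adjoint elements; such states were used by Huang, Li, and Li \cite{HLL} in their work on $2$-local derivations.

\begin{theorem}\label{cstar}
Let $G$ be a locally compact group, and let $\pi$ be a $*$-homomorphism from $L^1(G)$ onto a dense subalgebra of a $C^*$-algebra $C$. Let $X$ be a Banach $L^1(G)$-bimodule that admits an injective continuous bimodule map into $M(C)$. Then every approximately local derivation $D\colon L^1(G)\to X$ is a derivation. In particular, this holds if $X$ is $L^1(G)$, $M(G)$, $C^*(G)$, or $C_r^*(G)$.
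\end{theorem}

\begin{proof}
Composing with the injection, we may assume that $X=M(C)$. Since every element of $A$ is a product, every derivation from $A$ into $M(C)$ takes its values in $C$. So we may assume that $X=C$. Let $Z=C^{**}$ and $I=\NN_2(Z)\cap C$.

If $w$ is invertible in the unitization of $A$, then
\[
w\bigl((1-a)Z+Z(1-b)\bigr)=(1-waw^{-1})Z+Z(1-b).
\]
Hence $w\NN_2(Z)=\NN_2(Z)$, and similarly $\NN_2(Z)w=\NN_2(Z)$. Every element of $A$ is a difference of two such elements $w$. Therefore $\NN_2(Z)$ is a closed subbimodule of $Z$, and $I$ is a closed ideal of $C$. By Theorem \ref{structure}, $I$ contains all the elements \eqref{defect}. It thus suffices to prove that $I=\{0\}$.

Suppose not, and take a positive $y\in I$ of norm $1$. Choose a self-adjoint $h\in A$ with $\|\pi(h)-y\|<1/3$, and a state $\omega$ of $C$ such that $t=\omega(\pi(h))$ satisfies $|t|=\|\pi(h)\|$. Then $|t|>2/3$, and so $\omega(y)>1/3$. Extend $\omega$ to a normal state of $Z$. We have
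\[
\omega\bigl((t-\pi(h))^2\bigr)=\omega(\pi(h)^2)-t^2\le0.
\]
By the Cauchy--Schwarz inequality, $\omega$ vanishes on $(1-a)Z+Z(1-a)$, where $a=t^{-1}h$. Since $y$ lies in the closure of this space, $\omega(y)=0$, a contradiction.

For the last assertion, take $C=C^*(G)$ or $C=C_r^*(G)$, and recall that $M(G)$ acts faithfully on $L^2(G)$.
\end{proof}

Every derivation from $L^1(G)$ into $M(G)$ takes its values in $L^1(G)$. It is therefore continuous \cite{JS} and, by Losert's theorem \cite{Los}, implemented by a measure.

\begin{corollary}\label{self}
Let $G$ be any locally compact group. For every approximately local derivation $D\colon L^1(G)\to M(G)$ there is a $\mu\in M(G)$ such that $D(a)=a\mu-\mu a$ for all $a\in L^1(G)$.
\end{corollary}

Corollary \ref{self} contains the theorem of \cite{ABEGV} and answers the question recalled there about arbitrary groups. The result of \cite{HLL} on arbitrary groups concerns $2$-local derivations from $L^1(G)$ into itself. These are not assumed to be linear, but they must agree with a derivation on each pair of points. For general bimodules, the closest earlier results known to us are those of \cite{Sam1,Sam2} and their quantitative versions in \cite{SSF}. They concern continuous maps and groups with an open subgroup of polynomial growth. Corollary \ref{positive} removes the first restriction and goes beyond the second. Corollary \ref{negative} shows that the second cannot be removed altogether, even for unimodular amenable groups: the space of continuous derivations from $L^1(G)$ into a Banach bimodule need not be algebraically reflexive.

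Three questions are not settled here. First, we have no structural description of the groups satisfying the conditions of Theorem \ref{criterion}; Propositions \ref{axb} and \ref{solvable} show that both possibilities occur among solvable Lie groups of exponential growth. Second, we do not know whether weak local units remain necessary when only local derivations, rather than approximately local ones, are considered. Third, we do not claim that derivations from $L^1(G)$ into arbitrary Banach bimodules are continuous. This is a separate and long-standing problem (see \cite{Dales,W2}), and our proofs do not depend on its answer.

\end{document}
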